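\documentclass[11pt]{amsart}
\usepackage[centering,textheight=615pt,textwidth=380pt]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title[A short proof of critical norm blow-up]{A short proof of critical norm
blow-up for the energy supercritical nonlinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miura and Takahashi proved that, for $p>(n+2)/(n-2)$, the
$L^{n(p-1)/2}(\R^n)$ norm of a solution of $u_t-\Delta u=|u|^{p-1}u$
tends to infinity at a finite blow-up time.
We give a short self-contained proof of their theorem.
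It rests on an estimate of the Giga--Kohn energy from a single time slice
and on a monotone quantity on spheres.
Defect measures, local $\eps$-regularity, backward uniqueness
and unique continuation theorems are not needed.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
	&u_t-\Delta u=|u|^{p-1}u &&\mbox{ in }\R^n\times(0,T), \\
	&u(\cdot,0)=u_0 &&\mbox{ in }\R^n,
\end{aligned}
\right.
\end{equation}
with $p>1$. If $u$ solves the equation, so does
$\lambda^{2/(p-1)}u(\lambda x,\lambda^2t)$ for $\lambda>0$,
and the Lebesgue norm preserved by this scaling has the exponent
\[
	q_c:=\frac{n(p-1)}{2}.
\]
When $q_c>1$, the problem is locally well-posed in $L^{q_c}(\R^n)$
\cite{BC96,We80}, but the local theory does not bound the existence time
from below in terms of the norm of $u_0$.
Brezis and Cazenave \cite[Open problem 7]{BC96} asked whether this norm
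must nevertheless blow up when the maximal existence time is finite.

Mizoguchi and Souplet \cite{MS19} gave a positive answer for type~I
blow-up, that is, when $(T-t)^{1/(p-1)}\|u(\cdot,t)\|_{L^\infty}$ stays
bounded as $t\to T$. By \cite{GK87,GMS04}, this covers all exponents below
$p_S:=(n+2)/(n-2)$. At $p=p_S$ the answer can be negative
\cite{dPMW19,Sc12}. For $p>p_S$, Miura and Takahashi first showed that the
critical norm is unbounded \cite{MT26}, and then that it tends to infinity
\cite{MT23}. Rates were obtained afterwards by Barker, Miura and Takahashi
\cite{BMT24}, either along a sequence of times or under a uniform bound in
$L^{q_c,\infty}$. Our purpose is to give a short proof of the main result
of \cite{MT23}.

\begin{theorem}[Miura--Takahashi]\label{th:main}
Assume $n\geq3$, $p>p_S$ and $u_0\in L^{q_c}(\R^n)$.
If the classical solution $u$ of \eqref{eq:main} has
a finite maximal existence time $T$, then
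\[
	\lim_{t\to T}\|u(\cdot,t)\|_{L^{q_c}(\R^n)}=\infty.
\]
\end{theorem}

We keep the outline of \cite{MT23}, which has its roots in the work
\cite{ESS03,Se12} on the Navier--Stokes equations.
If the critical norm is bounded along times $T_k\to T$, then rescaling at
these times produces a backward self-similar profile $U\in L^{q_c}(\R^n)$.
A contradiction arises once one knows (i) that $U\not\equiv0$ and
(ii) that no such profile exists. Both steps are carried out differently
here.

(i) In \cite{MT23}, this step requires strong space-time convergence of
the rescaled solutions, obtained by an analysis of defect measures,
together with an improved $\eps$-regularity theorem.
We estimate the energy only at the times $T_k$.
The rescaled solution at such a time is bounded in $H^1\cap L^{q_c}$ with
a Gaussian weight. Since $2<p+1<q_c$, interpolation gives it a little
smoothness in $L^{p+1}$, and this is enough to pair Duhamel's formula with
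its Laplacian. As a result, the energy is small whenever the weighted $L^2$
norm is small (Proposition \ref{pro:slice}). This is the main new point.
Duhamel's formula is also used for gradient bounds in \cite{MT26,MT23},
but there the critical norm is controlled on a whole time interval.

It then suffices to find one point at which the energy does not tend to
zero (Lemma \ref{lem:point}). That small energy rules out blow-up is a known
principle \cite{GK89,CDZ07,BS15}. The form we need has a very short proof,
close in spirit to Souplet's argument in \cite{So17}.

(ii) In \cite{MT23}, the profile is shown to vanish by partial regularity,
the backward uniqueness theorem of \cite{ESS03} and elliptic unique
continuation. For bounded profiles the conclusion also follows from
\cite{MS19}. Thus the Liouville theorem (Proposition \ref{pro:Liou}) is not
new, but we prove it directly by differentiating one integral over spheres.
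The device is adapted from Kato's work \cite{Ka59} on the reduced wave
equation. Related results for linear drift Laplacians were obtained with
frequency functions by Bernstein \cite{Be20} and by Colding and Minicozzi
\cite{CM18}.

\begin{remark}[Class of solutions]\label{rem:sol}
As in \cite{MT23}, $u$ is the unique maximal solution in
\[
	C([0,T);L^{q_c}(\R^n))\cap L^\infty_\loc((0,T);L^\infty(\R^n))
	\cap C^{2,1}(\R^n\times(0,T)),
\]
and $T<\infty$ implies $\|u(\cdot,t)\|_{L^\infty}\to\infty$ as $t\to T$;
see \cite{BC96,We80} and \cite[Sections 15, 16]{QS19}.
By interior parabolic estimates, $u$, $\nabla u$, $\nabla^2u$ and $u_t$
are bounded on $\R^n\times I$ for each compact $I\subset(0,T)$.
Since $u(\cdot,t)\in L^{q_c}(\R^n)$, it follows that $u(x,t)$ and
$\nabla u(x,t)$ tend to $0$ as $|x|\to\infty$ for each $t\in(0,T)$.
\end{remark}

\begin{remark}[Quoted results]\label{rem:BK}
Apart from Remark \ref{rem:sol} and textbook facts (heat kernel estimates,
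the spectral theorem, Sobolev embeddings and interior elliptic regularity),
we use only the Brezis--Kato lemma \cite{BK79}, \cite[Lemma B.3]{St08}:
if $n\geq3$, $W\in L^{n/2}_\loc(\R^n)$ and $v\in H^1_\loc(\R^n)$ is a weak
solution of $-\Delta v=Wv$, then $v\in L^\ell_\loc(\R^n)$ for all
$\ell<\infty$.
\end{remark}

\begin{remark}[Supercriticality]
The condition $p>p_S$ is equivalent to $q_c>p+1$.
It makes the exponent $\theta$ in \eqref{eq:theta} positive.
At $p=p_S$ we would have $\theta=0$, and the sum in \eqref{eq:dyadic}
would diverge, in agreement with the counterexamples mentioned above.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec:GK} recalls the Giga--Kohn energy and locates a point where
it stays positive. Section \ref{sec:slice} contains the one-time-slice
estimate, and Section \ref{sec:Liou} the Liouville theorem.
These are combined in Section \ref{sec:pr}.

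\section{Giga--Kohn energy}\label{sec:GK}
From now on, $u$ is as in Theorem \ref{th:main}, and
\[
	q:=q_c,\qquad \beta:=\frac1{p-1},\qquad c_p:=\frac{p-1}{p+1},
	\qquad f(u):=|u|^{p-1}u.
\]
Thus $2<p+1<q$ and $2\beta q=n$.
Let $\rho(y):=(4\pi)^{-n/2}e^{-|y|^2/4}$, so that $\rho\leq1$ and
$\int\rho\,dy=1$. We write $L^\ell:=L^\ell(\R^n,dy)$ and
$L^\ell_\rho:=L^\ell(\R^n,\rho\,dy)$, and denote by
$\langle\cdot,\cdot\rangle$ the pairing with respect to $\rho\,dy$.
The operator
\[
	A:=-\Delta+\frac y2\cdot\nabla+\beta
\]
is positive and self-adjoint in $L^2_\rho$. Its form domain is $H^1_\rho$,
with the norm
\[
	\|g\|_{H^1_\rho}^2:=\|A^{1/2}g\|_{L^2_\rho}^2
	=\int_{\R^n}(|\nabla g|^2+\beta g^2)\rho\,dy,
\]
and its semigroup is a rescaled heat semigroup:
\begin{equation}\label{eq:Mehler}
	(e^{-\sigma A}g)(y)
	=e^{-\beta\sigma}\bigl(e^{(1-e^{-\sigma})\Delta}g\bigr)(e^{-\sigma/2}y).
\end{equation}

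For $a\in\R^n$ and $0<t<\tilde t\leq T$, set
\[
	w(y,s)=w_{(a,\tilde t)}(y,s):=(\tilde t-t)^\beta
	u\bigl(a+(\tilde t-t)^{1/2}y,t\bigr),\qquad s:=-\log(\tilde t-t).
\]
Then $w(s)=w(\cdot,s)$ is defined for all $s>-\log\tilde t$ and solves
\begin{equation}\label{eq:w}
	w_s=-Aw+f(w).
\end{equation}
By Remark \ref{rem:sol}, $w$ is of class $C^1$ with values in $L^2_\rho$
and continuous with values in the domain of $A$, which justifies the
computations below. The Giga--Kohn energy is
\[
	\cE[w]:=\frac12\|w\|_{H^1_\rho}^2
	-\frac1{p+1}\|w\|_{L^{p+1}_\rho}^{p+1}.
\]
The next lemma is due to Giga and Kohn \cite{GK85,GK87}.

\begin{lemma}\label{lem:GK}
For all $s>-\log\tilde t$,
\begin{align}
	\frac{d}{ds}\cE[w]&=-\|w_s\|_{L^2_\rho}^2,\label{eq:mono}\\
	\langle w_s,w\rangle&=-2\cE[w]+c_p\|w\|_{L^{p+1}_\rho}^{p+1},
	\label{eq:virial}\\
	c_p\|w\|_{L^2_\rho}^{p+1}&\leq2\cE[w].\label{eq:L2}
\end{align}
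\end{lemma}

\begin{proof}
Pairing \eqref{eq:w} with $w_s$ and with $w$ gives the two identities.
By these and H\"older's inequality, $H(s):=\|w(s)\|_{L^2_\rho}^2$ satisfies
\[
	\frac12\frac{dH}{ds}\geq c_pH^{\frac{p+1}2}-2\cE[w(s_0)]
	\quad\mbox{ for }s\geq s_0.
\]
If \eqref{eq:L2} failed at $s_0$, the right-hand side would be positive at
$s_0$, and $H$ would blow up at a finite $s$. This is impossible.
\end{proof}

We next find a center at which the energy stays away from zero.

\begin{lemma}\label{lem:point}
There exist $a\in\R^n$ and $\eps_0>0$ such that
$\cE[w_{(a,T)}(s)]\geq\eps_0$ for all $s>-\log T$.
\end{lemma}

\begin{proof}
Write $E(a,\tilde t;t):=\cE[w_{(a,\tilde t)}(-\log(\tilde t-t))]$.
For large integers $j$, let $t_j$ be the first time after $T/2$ at which
$\|u(\cdot,t_j)\|_{L^\infty}=j$, and choose $a_j$ with $|u(a_j,t_j)|=j$.
Then $t_j\to T$. Put $\tau_j:=j^{1-p}/2$ and $w_j:=w_{(a_j,t_j)}$.
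For large $j$ we have $|u|\leq j$ on $\R^n\times[t_j-\tau_j,t_j]$,
so Duhamel's formula gives
\[
\begin{aligned}
	\left|\int_{\R^n}w_j(y,-\log\tau_j)\rho\,dy\right|
	&=\tau_j^\beta\bigl|\bigl(e^{\tau_j\Delta}u(\cdot,t_j-\tau_j)\bigr)(a_j)\bigr|\\
	&\geq\tau_j^\beta(j-\tau_jj^p)=2^{-\beta-1}.
\end{aligned}
\]
By \eqref{eq:L2}, $E(a_j,t_j;t_j-\tau_j)\geq\eps_0$ for some
$\eps_0=\eps_0(p)>0$. Hence, by \eqref{eq:mono}, each fixed $t\in(0,T)$
satisfies
\begin{equation}\label{eq:Ej}
	E(a_j,t_j;t)\geq\eps_0\quad\mbox{ for all large }j.
\end{equation}
The functions $u(\cdot,t)$ and $\nabla u(\cdot,t)$ are continuous and vanish
at infinity. By dominated convergence, the left-hand side of \eqref{eq:Ej}
would tend to $0$ along any subsequence with $|a_j|\to\infty$.
So a subsequence of $a_j$ converges to some $a\in\R^n$, and dominated
convergence in \eqref{eq:Ej} yields $E(a,T;t)\geq\eps_0$ for every
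$t\in(0,T)$.
\end{proof}

\section{One-time-slice estimate}\label{sec:slice}
Let $w=w_{(a,T)}$, and define $\theta\in(0,1)$ by
\begin{equation}\label{eq:theta}
	\frac1{p+1}=\frac\theta2+\frac{1-\theta}q.
\end{equation}
In the following estimate, the critical norm is assumed to be bounded at one
time only.

\begin{proposition}\label{pro:slice}
Let $s_0>1-\log T$ and $g:=w(s_0)$. Assume that
\begin{equation}\label{eq:M}
	\cE[w(s_0-1)]\leq M,\qquad\|g\|_{L^q}\leq M.
\end{equation}
Then there is $C=C(n,p,M)$ such that
\[
	\|g\|_{H^1_\rho}^2\leq
	C\bigl(\tau^{-1}\|g\|_{L^2_\rho}+\tau^{\theta/2}\bigr)
	\quad\mbox{ for all }0<\tau\leq1.
\]
\end{proposition}

In this section, $C$ depends only on $n$, $p$ and $M$, and
$P(s):=\|w(s)\|_{L^{p+1}_\rho}^{p+1}$.
We first bound the averages of $P$ over short intervals ending at $s_0$.

\begin{lemma}\label{lem:ave}
If \eqref{eq:M} holds, then $\|g\|_{H^1_\rho}\leq C$ and
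\begin{equation}\label{eq:ave}
	\int_{s_0-\tau}^{s_0}P(s)\,ds\leq C\tau
	\quad\mbox{ for all }0<\tau\leq1.
\end{equation}
\end{lemma}

\begin{proof}
On $[s_0-1,s_0]$ we have $\cE[w]\leq M$, and so
$\|w\|_{H^1_\rho}^2\leq2M+P$.
Since $\|g\|_{L^{p+1}_\rho}\leq\|g\|_{L^q_\rho}\leq M$,
the first claim follows. By \eqref{eq:virial}, \eqref{eq:w} and the
inequalities of H\"older and Young,
\[
\begin{aligned}
	\frac12\frac d{ds}\|w-g\|_{L^2_\rho}^2
	&=-2\cE[w]+c_pP+\langle Aw,g\rangle-\langle f(w),g\rangle\\
	&\geq-2M+c_pP-C(2M+P)^{\frac12}-MP^{\frac p{p+1}}
	\geq\frac{c_p}2P-C.
\end{aligned}
\]
The integral of the left-hand side over $(s_0-\tau,s_0)$ is nonpositive,
because $w(s_0)=g$. This proves \eqref{eq:ave}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:slice}]
For $0<\sigma\leq1$, let $\zeta(\sigma):=Ae^{-\sigma A}g$.
The spectral theorem and Lemma \ref{lem:ave} give
\begin{equation}\label{eq:zeta2}
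	\|\zeta(\sigma)\|_{L^2_\rho}\leq\sigma^{-1}\|g\|_{L^2_\rho},\qquad
	\|\zeta(\sigma)\|_{L^2_\rho}\leq\sigma^{-1/2}\|g\|_{H^1_\rho}
	\leq C\sigma^{-1/2}.
\end{equation}
By \eqref{eq:Mehler} and the heat kernel estimates,
$\|\nabla^ie^{-\sigma A}g\|_{L^q}\leq C\sigma^{-i/2}$ for $i=0,1,2$.
Since $(1+|y|)^q\rho$ is bounded, this implies
$\|\zeta(\sigma)\|_{L^q_\rho}\leq C\sigma^{-1}$. Therefore
\begin{equation}\label{eq:zetap}
	\|\zeta(\sigma)\|_{L^{p+1}_\rho}
	\leq\|\zeta(\sigma)\|_{L^2_\rho}^\theta
	\|\zeta(\sigma)\|_{L^q_\rho}^{1-\theta}
	\leq C\sigma^{\frac\theta2-1}.
\end{equation}

Duhamel's formula for \eqref{eq:w} reads
\[
	g=e^{-\tau A}w(s_0-\tau)
	+\int_0^\tau e^{-\sigma A}f(w(s_0-\sigma))\,d\sigma.
\]
Pairing it with $Ag$, we obtain
\[
	\|g\|_{H^1_\rho}^2=\langle w(s_0-\tau),\zeta(\tau)\rangle
	+\int_0^\tau\langle f(w(s_0-\sigma)),\zeta(\sigma)\rangle\,d\sigma.
\]
The first term is at most $C\tau^{-1}\|g\|_{L^2_\rho}$ by \eqref{eq:L2} and
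\eqref{eq:zeta2}. For the second, we use
$\|f(w)\|_{L^{(p+1)/p}_\rho}=P^{p/(p+1)}\leq1+P$ and \eqref{eq:zetap},
and apply \eqref{eq:ave} on each interval
$2^{-i-1}\tau<\sigma<2^{-i}\tau$. This bounds it by
\begin{equation}\label{eq:dyadic}
	C\int_0^\tau\bigl(1+P(s_0-\sigma)\bigr)\sigma^{\frac\theta2-1}\,d\sigma
	\leq C\sum_{i=0}^\infty(2^{-i}\tau)^{\frac\theta2}
	\leq C\tau^{\frac\theta2},
\end{equation}
and the proposition follows.
\end{proof}

\section{Liouville theorem}\label{sec:Liou}
This section is independent of the solution $u$.
Its goal is the following statement.

\begin{proposition}\label{pro:Liou}
If $U\in H^1_\rho\cap L^q$ satisfies $AU=f(U)$ in the sense of
distributions, then $U\equiv0$.
\end{proposition}

Set $V:=|U|^{p-1}\in L^{n/2}$, so that $AU=VU$.
We begin with a routine regularity argument of Moser and Brezis--Kato type.

\begin{lemma}\label{lem:reg}
$U\in C^2(\R^n)\cap W^{1,\infty}(\R^n)$, and $U(y)\to0$ as $|y|\to\infty$.
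\end{lemma}

\begin{proof}
The function $\rho^{1/2}U$ solves $-\Delta v=(V-\beta+n/4-|y|^2/16)v$.
By Remark \ref{rem:BK} and interior elliptic regularity, $U\in C^2(\R^n)$.

Suppose that $U\in L^\ell$ for some $\ell\geq q$.
Let $\eta\in C_0^\infty(\R^n)$ be radially nonincreasing with
$0\leq\eta\leq1$ and $|\nabla\eta|\leq1$.
We multiply the equation by $|U|^{\ell-2}U\eta^2$ and integrate with respect
to $dy$. The lower order terms of $A$ contribute
\[
	\int_{\R^n}|U|^\ell\left(\Bigl(\beta-\frac n{2\ell}\Bigr)\eta^2
	-\frac1\ell\,\eta\,y\cdot\nabla\eta\right)dy\geq0.
\]
Hence $h:=|U|^{\ell/2}\eta$ satisfies
$\|\nabla h\|_{L^2}^2\leq C_\ell\int Vh^2dy+C_\ell\|U\|_{L^\ell}^\ell$.
With $2^*:=2n/(n-2)$, the Sobolev and H\"older inequalities give,
for any $K>0$,
\[
	\|h\|_{L^{2^*}}^2\leq
	C_\ell\|V\mathbf{1}_{\{V>K\}}\|_{L^{n/2}}\|h\|_{L^{2^*}}^2
	+C_\ell(K+1)\|U\|_{L^\ell}^\ell.
\]
Fixing $K$ large and letting $\eta\to1$, we get $U\in L^{\ell n/(n-2)}$.
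By iteration, $U\in L^\ell$ for all $q\leq\ell<\infty$.

In particular $f(U)\in L^{2n}\subset L^2_\rho$, and so
$U=A^{-1}f(U)=\int_0^\infty e^{-\sigma A}f(U)\,d\sigma$.
By \eqref{eq:Mehler},
\[
	\|U\|_{W^{1,\infty}}\leq C\|f(U)\|_{L^{2n}}
	\int_0^\infty e^{-\beta\sigma}(1-e^{-\sigma})^{-3/4}\,d\sigma<\infty.
\]
Finally, a Lipschitz function in $L^q$ vanishes at infinity.
\end{proof}

We now use polar coordinates $y=r\omega$ with $\omega\in S:=S^{n-1}$.
A prime denotes $r\partial_r$, and $\|\cdot\|$ is the norm of $L^2(S)$.
For $m>0$, the function $v:=r^mU$ satisfies
\[
\begin{gathered}
	v''+\Delta_Sv+Qv+r^2Vv=bv',\\
	b:=\frac{r^2}2+2m+2-n,\qquad Q:=\frac{m-2\beta}2r^2+m(m+2-n).
\end{gathered}
\]
Consequently, the quantity
\[
	F_m(r):=\|v'\|^2-\|\nabla_Sv\|^2+Q\|v\|^2
\]
obeys
\begin{align}
	F_m'&=2b\|v'\|^2+(m-2\beta)r^2\|v\|^2-2r^2\int_SVvv'\,d\omega
	\label{eq:Fid}\\
	&\geq\Bigl(\frac{r^2}2+4m+4-2n\Bigr)\|v'\|^2
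	+r^2\int_S(m-2\beta-2V^2)v^2\,d\omega.\label{eq:Fineq}
\end{align}
We measure the decay of $U$ by
\[
	I(\alpha):=\int_1^\infty r^\alpha\bigl(\|U\|^2+\|U'\|^2\bigr)\frac{dr}r.
\]
For fixed $m$, the quantities $\|v\|^2+\|v'\|^2$ and
$r^{2m}(\|U\|^2+\|U'\|^2)$ are comparable.
The next lemma turns $U\in L^q$ into decay faster than $r^{-2\beta}$,
and the one after it improves the rate indefinitely.

\begin{lemma}\label{lem:start}
$I(\alpha)<\infty$ for every $\alpha<4\beta+2$.
\end{lemma}

\begin{proof}
Take $m=2\beta$. Then $Q$ is constant, $r^2V=|v|^{p-1}$, and
$G(r):=\int_S|v|^qd\omega$ satisfies
$\int_0^\infty G\,dr/r=\|U\|_{L^q}^q<\infty$. By \eqref{eq:Fid},
\[
	\Phi:=F_{2\beta}+\frac2{p+1}\int_S|v|^{p+1}d\omega
	\quad\mbox{ satisfies }\quad\Phi'=2b\|v'\|^2.
\]
We claim that $\Phi$ is bounded above for large $r$.
Since $2<p+1<q$, we have $\Phi\leq\|v'\|^2+C(1+G)$.
Let $N:=4\beta+3$. For large $r$ we have $2b\geq N$, and hence
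\[
	(r^{-N}\Phi)'\geq Nr^{-N}(\|v'\|^2-\Phi)\geq-Cr^{-N}(1+G).
\]
Lemma \ref{lem:reg} gives $\Phi=O(r^{4\beta+2})$, so that $r^{-N}\Phi\to0$
as $r\to\infty$. Integrating over $(R,\infty)$ with respect to $dr/r$,
we find $\Phi(R)\leq C+C\int_R^\infty G\,dr/r$ for large $R$,
as claimed.

Since $\Phi'\geq r^2\|v'\|^2/2$ for large $r$, the claim implies
$\int_1^\infty r^2\|v'\|^2dr/r<\infty$.
Moreover, $\|v\|\to0$ along some sequence $r\to\infty$,
by the integrability of $G$.
The Cauchy--Schwarz inequality now gives
\[
	\|v(R)\|\leq\int_R^\infty\|v'\|\frac{dr}r\leq\frac CR
	\quad\mbox{ for }R\geq1.
\]
These two bounds prove the lemma.
\end{proof}

\begin{lemma}\label{lem:step}
Let $m>2\beta$ and $I(2m+1)<\infty$.
Then $F_m(r)\leq0$ for all large $r$, and $I(2m+2)<\infty$.
\end{lemma}

\begin{proof}
Since $V\to0$ at infinity, \eqref{eq:Fineq} and the definition of $F_m$
show that
\begin{equation}\label{eq:Flarge}
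	F_m'\geq\frac{r^2}4\|v'\|^2+\frac34(m-2\beta)r^2\|v\|^2\geq F_m
\end{equation}
for large $r$. Thus $F_m/r$ is eventually nondecreasing.
On the other hand,
\[
	F_m/r\leq Cr^{2m+1}\bigl(\|U\|^2+\|U'\|^2\bigr)\quad\mbox{ for }r\geq1,
\]
and the right-hand side tends to $0$ along some sequence $r\to\infty$,
because $I(2m+1)<\infty$. Hence $F_m\leq0$ for large $r$.
Integrating the first inequality in \eqref{eq:Flarge} with respect to $dr/r$
then gives $I(2m+2)<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:Liou}]
By Lemma \ref{lem:start} and induction, Lemma \ref{lem:step} applies to
$m=2\beta+1/4+k/2$ for every integer $k\geq0$.
Fix such an $m$ with $2m\geq n-2$ and $m\geq2\beta+2\|V\|_{L^\infty}^2+1$.
Then \eqref{eq:Fineq} gives
\[
	F_m'\geq r^2\|v\|^2\quad\mbox{ for all }r>0.
\]
But $F_m(r)=O(r^{2m})\to0$ as $r\to0$, and $F_m(r)\leq0$ for large $r$.
Therefore $v\equiv0$, that is, $U\equiv0$.
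\end{proof}

\section{Proof of main theorem}\label{sec:pr}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume that the conclusion is false, so that $\|u(\cdot,T_k)\|_{L^q}$ is
bounded along some sequence $T_k\to T$.
Take $a$ and $\eps_0$ from Lemma \ref{lem:point}, and set
\[
	w:=w_{(a,T)},\qquad s_k:=-\log(T-T_k),\qquad g_k:=w(s_k).
\]
We have $\|g_k\|_{L^q}=\|u(\cdot,T_k)\|_{L^q}$, and $\cE[w(s)]$ is
nonincreasing. After discarding finitely many $k$, condition \eqref{eq:M}
therefore holds at $s_0=s_k$ with $M$ independent of $k$.

By Lemma \ref{lem:ave}, a subsequence of $g_k$ converges weakly in
$H^1_\rho$ and in $L^q$ to some $U\in H^1_\rho\cap L^q$.
The convergence is strong in $L^2_\rho$, by Rellich's theorem on balls and
the uniform bound
\[
	\int_{|y|>R}g_k^2\rho\,dy\leq
	M^2\left(\int_{|y|>R}\rho\,dy\right)^{1-2/q}.
\]
Lemma \ref{lem:point} and Proposition \ref{pro:slice} give
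\[
	2\eps_0\leq2\cE[g_k]\leq\|g_k\|_{H^1_\rho}^2
	\leq C\bigl(\tau^{-1}\|g_k\|_{L^2_\rho}+\tau^{\theta/2}\bigr)
	\quad\mbox{ for }0<\tau\leq1.
\]
Letting $k\to\infty$ and then taking $\tau$ small, we see that
$U\not\equiv0$.

It remains to find the equation for $U$.
Let $z_k(\sigma):=w(s_k-\sigma)$ for $0\leq\sigma\leq1$.
Since $\cE[w(s)]$ has a finite limit as $s\to\infty$,
\eqref{eq:mono} shows that
\[
	\sup_{0\leq\sigma\leq1}\|z_k(\sigma)-g_k\|_{L^2_\rho}^2
	\leq\int_{s_k-1}^{s_k}\|w_s\|_{L^2_\rho}^2ds
	=\cE[w(s_k-1)]-\cE[w(s_k)]\to0.
\]
Thus $z_k\to U$ in $L^2$ with respect to the finite measure
$\rho\,dy\,d\sigma$ on $\R^n\times(0,1)$.
By \eqref{eq:ave}, $z_k$ is bounded in $L^{p+1}$ for this measure.
Hence $z_k\to U$ in $L^p$, and $f(z_k)\to f(U)$ in $L^1$.
For $\varphi\in C_0^\infty(\R^n)$, equation \eqref{eq:w} gives
\[
	\langle g_k-z_k(1),\varphi\rangle
	=\int_0^1\bigl(-\langle z_k,A\varphi\rangle
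	+\langle f(z_k),\varphi\rangle\bigr)\,d\sigma.
\]
In the limit, $\langle U,A\varphi\rangle=\langle f(U),\varphi\rangle$.
So $AU=f(U)$ in the sense of distributions, and Proposition \ref{pro:Liou}
forces $U\equiv0$. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMT24}
T. Barker, H. Miura and J. Takahashi,
Critical norm blow-up rates for the energy supercritical nonlinear heat
equation, arXiv:2412.09876.

\bibitem{Be20}
J. Bernstein,
Asymptotic structure of almost eigenfunctions of drift Laplacians on conical
ends, arXiv:1708.07085.

\bibitem{BS15}
S. Blatt and M. Struwe,
An analytic framework for the supercritical Lane--Emden equation and its
gradient flow, Int. Math. Res. Not. (2015), 2342--2385.

\bibitem{BC96}
H. Brezis and T. Cazenave,
A nonlinear heat equation with singular initial data,
J. Anal. Math. 68 (1996), 277--304.

\bibitem{BK79}
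H. Brezis and T. Kato,
Remarks on the Schr\"odinger operator with singular complex potentials,
J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{CDZ07}
K.-S. Chou, S.-Z. Du and G.-F. Zheng,
On partial regularity of the borderline solution of semilinear parabolic
problems, Calc. Var. Partial Differential Equations 30 (2007), 251--275.

\bibitem{CM18}
T. H. Colding and W. P. Minicozzi II,
Sharp frequency bounds for eigenfunctions of the Ornstein--Uhlenbeck
operator, arXiv:1709.07405.

\bibitem{dPMW19}
M. del Pino, M. Musso and J. Wei,
Type II blow-up in the 5-dimensional energy critical heat equation,
Acta Math. Sin. (Engl. Ser.) 35 (2019), 1027--1042.

\bibitem{ESS03}
L. Escauriaza, G. Seregin and V. \v{S}ver\'ak,
$L_{3,\infty}$-solutions of Navier--Stokes equations and backward uniqueness,
Russian Math. Surveys 58 (2003), 211--250.

\bibitem{GK85}
Y. Giga and R. V. Kohn,
Asymptotically self-similar blow-up of semilinear heat equations,
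Comm. Pure Appl. Math. 38 (1985), 297--319.

\bibitem{GK87}
Y. Giga and R. V. Kohn,
Characterizing blowup using similarity variables,
Indiana Univ. Math. J. 36 (1987), 1--40.

\bibitem{GK89}
Y. Giga and R. V. Kohn,
Nondegeneracy of blowup for semilinear heat equations,
Comm. Pure Appl. Math. 42 (1989), 845--884.

\bibitem{GMS04}
Y. Giga, S. Matsui and S. Sasayama,
Blow up rate for semilinear heat equations with subcritical nonlinearity,
Indiana Univ. Math. J. 53 (2004), 483--514.

\bibitem{Ka59}
T. Kato,
Growth properties of solutions of the reduced wave equation with a variable
coefficient, Comm. Pure Appl. Math. 12 (1959), 403--425.

\bibitem{MT26}
H. Miura and J. Takahashi,
Blow-up of the critical norm for a supercritical semilinear heat equation,
J. Eur. Math. Soc. 28 (2026), 4321--4385.

\bibitem{MT23}
H. Miura and J. Takahashi,
Critical norm blow-up for the energy supercritical nonlinear heat equation,
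arXiv:2310.09750.

\bibitem{MS19}
N. Mizoguchi and Ph. Souplet,
Optimal condition for blow-up of the critical $L^q$ norm for the semilinear
heat equation, Adv. Math. 355 (2019), 106763.

\bibitem{QS19}
P. Quittner and Ph. Souplet,
Superlinear parabolic problems, 2nd ed., Birkh\"auser, Cham, 2019.

\bibitem{Sc12}
R. Schweyer,
Type II blow-up for the four dimensional energy critical semi linear heat
equation, J. Funct. Anal. 263 (2012), 3922--3983.

\bibitem{Se12}
G. Seregin,
A certain necessary condition of potential blow up for Navier--Stokes
equations, Comm. Math. Phys. 312 (2012), 833--845.

\bibitem{So17}
Ph. Souplet,
Morrey spaces and classification of global solutions for a supercritical
semilinear heat equation in $\R^n$, J. Funct. Anal. 272 (2017), 2005--2037.

\bibitem{St08}
M. Struwe,
Variational methods, 4th ed., Springer, Berlin, 2008.

\bibitem{We80}
F. B. Weissler,
Local existence and nonexistence for semilinear parabolic equations in $L^p$,
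Indiana Univ. Math. J. 29 (1980), 79--102.

\end{thebibliography}

\end{document}
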